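\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Minimizing the Number of Pairwise Unions, and\\ Frankl's Conjecture for Nearly Acyclic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If no element lies in more than a fraction $\alpha$ of the sets of $\F$, or more than a fraction $\beta$ of the sets of $\G$, how many unions $A\cup B$ with $A\in\F$ and $B\in\G$ must there be? For $\F=\G$ union-closed, the lower bound $|\F|^{1-\beta}|\G|^{1-\alpha}$ is exactly Frankl's conjecture. We prove this bound, which is sharp, for families defined by a common acyclic order of Horn rules. The proof uses a new coupling, which removes the golden ratio from Gilmer's entropy argument for such families. We deduce that Frankl's conjecture holds with constant $1/2-o(1)$ for every union-closed family $\F$ whose rules become acyclic on deleting $o(\log|\F|)$ elements. We also prove the bound when $\F$ is an arbitrary union-closed family and $\G$ is an up-set, in a form that contains Reimer's average set size theorem.
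\end{abstract}

\section{Introduction}

Let $\F$ and $\G$ be non-empty families of subsets of $[n]=\{1,\dots,n\}$. We look for lower bounds on the size of
$$\F\vee\G=\{A\cup B\mid A\in\F,\ B\in\G\}.$$
One way to force many unions is to prescribe the size of the sets. The least number of unions generated by a given number of $k$-sets was studied by Leck, Roberts and Simpson \cite{lrs}, Ran\dj elovi\'c \cite{ran} and Jafari \cite{jaf}. Here we instead restrict how often each element appears. The \emph{frequency} of an element is the proportion of members of $\F$ that contain it, and we write $\alpha(\F)$ for the largest frequency.

Frankl's conjecture says that $\alpha(\F)\ge1/2$ whenever $\F$ is union-closed and $|\F|\ge2$ (see the survey of Bruhn and Schaudt \cite{bs}). Gilmer \cite{gil} gave the first constant lower bound. It was raised to
$$\psi=\frac{3-\sqrt5}{2}=0.38196\ldots$$
by Alweiss, Huang and Sellke \cite{ahs}, Chase and Lovett \cite{cl}, Pebody \cite{peb} and Sawin \cite{saw}. Sawin also proposed using two dependent random members of $\F$. This idea was developed by Yu \cite{yu}, Cambie \cite{cam} and Liu \cite{liu}, and it gives about $0.382885$ in the work of Jiang \cite{jia} and of Costa and Sadhu \cite{cs}.

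Our aim is to give a coupling that reaches $1/2$, up to an error which measures how circular the description of $\F$ is. Call $x\in[n]$ \emph{regular} for $\F$ if
$$A,B\in\F,\quad A\cap[x-1]=B\cap[x-1],\quad x\in B\qquad\Longrightarrow\qquad A\cup\{x\}\in\F.$$
Thus the earlier elements decide whether $x$ may be added to a set. We call $\F$ \emph{acyclic} if every element is regular.

To explain the name, recall that the union-closed families are exactly those defined by Horn rules, that is, rules of the forms ``$A$ meets $S$'' and ``if $x\in A$ then $A$ meets $S$'' (see Lozin and Zamaraev \cite{lz} for this view of Frankl's conjecture). For each rule of the second form, draw an arc from every element of $S$ to $x$. If all arcs into $x$ come from smaller elements then $x$ is regular. Suppose that deleting a set $T$ destroys all directed cycles. Then we can list $T$ first and the other elements in topological order, and this makes every element outside $T$ regular. All logarithms are to base $2$.

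\begin{thm}\label{frankl}
Let $\F$ be union-closed with $|\F|\ge2$, and let $T$ contain all elements that are not regular for $\F$. Put
$$\theta=\frac{\log|\{A\cap T\mid A\in\F\}|}{\log|\F|}.$$
Then
$$\alpha(\F)\ \ge\ 1-\frac1{2-\psi\theta}\ \ge\ \frac12-\frac{|T|}{8\log|\F|}.$$
\end{thm}

So Frankl's conjecture holds asymptotically when $|T|=o(\log|\F|)$, whatever the number and length of the rules. If $T$ is empty this is easy, since the first element used by $\F$ has frequency at least $1/2$. In general the members with a given intersection with $T$ have their own frequent element, but it may be missing from all other members. The difficulty is to find one element that is frequent overall.

We always have $\theta\le1$, and $\theta=1$ gives the constant $\psi$. Theorem \ref{frankl} improves on \cite{cs,jia} as soon as $\theta\le0.99$ for some ordering of the ground set. It does not prove Frankl's conjecture, and it does not improve the constant for all families.

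The source of the constant $1/2$ is the following bound on the number of unions. The families in it need not be union-closed.

\begin{thm}\label{acyclic}
If $\F$ and $\G$ are acyclic families on $[n]$ then
\begin{equation}\label{main}
|\F\vee\G|\ge|\F|^{1-\alpha(\G)}\,|\G|^{1-\alpha(\F)}.
\end{equation}
\end{thm}

Equality holds when both families are the power set of $[n]$. For arbitrary families the argument of \cite{cl} gives \eqref{main} with both exponents multiplied by $1-\psi/2=0.809\ldots$. Some loss is needed there: if $\F=\G$ consists of all sets of size $\lfloor0.3n\rfloor$ and $n$ is large, the right side of \eqref{main} exceeds $2^{1.2n}$.

Our last theorem allows one of the two families to be any union-closed family. An \emph{up-set} is a family closed under taking supersets.

\begin{thm}\label{upset}
If $\F$ is union-closed and $\G$ is an up-set then \eqref{main} holds.
\end{thm}

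We prove a weighted form of Theorem \ref{upset}. When $\G$ is the power set, it gives the theorem of Reimer \cite{rei} that the members of $\F$ have average size at least $\frac12\log|\F|$.

\section{Proofs of Results}

We first describe the idea behind Theorems \ref{frankl} and \ref{acyclic}. Following Gilmer, we bound the entropy of $A\cup B$ one element at a time, where $A$ and $B$ are random members of the two families. The union of two independent fair bits has entropy only $0.811\ldots$, so to avoid a loss we must make the bits agree. However, the later steps use the independence of the earlier bits in order to bring in the frequencies. We meet both needs by working backwards. We choose the first bits independently and couple all later bits by induction. Only then do we change the first bits, letting one of the two sets, chosen at random, copy from the other. Regularity allows us to do this without altering the later bits or the distribution of either set.

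We identify sets with their indicator vectors, and write $H$ for entropy and $h(t)=-t\log t-(1-t)\log(1-t)$. The one result we quote is the inequality
\begin{equation}\label{golden}
h(qr)\ge(1-\psi/2)\big(qh(r)+rh(q)\big)\qquad(0\le q,r\le1),
\end{equation}
which Chase and Lovett \cite{cl} deduced from the case $q=r$ proved in \cite{ahs}. We need it only for elements that are not regular.

For regular elements the following inequality will take its place.

\begin{lem}\label{analytic}
If $0\le q,r\le1/2$ then
$$h(2qr)+2qr-q(1-r)h\Big(\frac r{2-2r}\Big)-r(1-q)h\Big(\frac q{2-2q}\Big)\ge qh(r)+rh(q).$$
\end{lem}

\begin{proof}
Both sides vanish if $qr=0$, so let $a=2q$ and $b=2r$ lie in $(0,1]$. The function
$$\kappa(t)=-\frac{(1-t)\ln(1-t)}t=1-\sum_{j\ge1}\frac{t^j}{j(j+1)}$$
is decreasing and concave on $(0,1)$. The quantity $h(q)+(1-q)h(\frac q{2-2q})$ is the entropy of the distribution $(q,\frac q2,1-\frac{3q}2)$, so
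$$\frac{\ln2}q\Big(h(q)+(1-q)h\Big(\frac q{2-2q}\Big)\Big)=-\frac32\ln q+\frac12\ln2+\frac32\kappa\Big(\frac{3q}2\Big).$$
We also have
$$\frac{\ln2}{qr}\big(h(2qr)+2qr\big)=-2\ln(qr)+2\kappa(2qr).$$
Hence the lemma is equivalent to
$$-\frac12\ln(ab)+2\kappa\Big(\frac{ab}2\Big)-\frac32\kappa\Big(\frac{3a}4\Big)-\frac32\kappa\Big(\frac{3b}4\Big)\ge0.$$
Since $2\kappa(ab/2)\ge2\kappa((a^2+b^2)/4)\ge\kappa(a^2/2)+\kappa(b^2/2)$, it is enough to show that
$$f(a)=-\frac12\ln a+\kappa\Big(\frac{a^2}2\Big)-\frac32\kappa\Big(\frac{3a}4\Big)$$
is non-negative on $(0,1]$. We have $f(1)=\ln2-\frac12\ln4=0$. Put
$$m(a)=af'(a)=-\frac12-2\sum_{j\ge1}\frac{(a^2/2)^j}{j+1}+\frac32\sum_{j\ge1}\frac{(3a/4)^j}{j+1}.$$
Using $\sum_{j\ge1}t^j/(j+1)=-\ln(1-t)/t-1$ we get
$$m(1)=-\tfrac12-2(2\ln2-1)+\tfrac32\big(\tfrac83\ln2-1\big)=0.$$
Moreover
$$am'(a)=\frac32\sum_{j\ge1}\frac j{j+1}\Big(\frac{3a}4\Big)^j-4\sum_{j\ge1}\frac j{j+1}\Big(\frac{a^2}2\Big)^j.$$
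We compare the $j$th negative term with the positive terms of index $2j-1$ and $2j$. For $j=1$ these two terms add up to at least $\frac98a^2$, and the negative term has size $a^2$. For $j\ge2$ they add up to at least $\frac72\cdot\frac j{j+1}(\frac9{16})^ja^{2j}$, which is enough because $\frac72(\frac98)^j>4$. So $m$ is increasing, and therefore $m\le0$ on $(0,1]$. Thus $f$ is decreasing and $f\ge f(1)=0$.
\end{proof}

The next lemma is the copying step. Here $X$ and $X'$ will be the first bits of our two sets, and $V$ and $V'$ will be their remaining parts. We write $\vee$ for the maximum of two bits.

\begin{lem}\label{copy}
Let $X,X'$ be random bits with $\PP(X=0)=q$ and $\PP(X'=0)=r$, and let $V,V'$ be random subsets of a finite set. Suppose that $(X,V)$ is independent of $X'$, that $(X',V')$ is independent of $X$, and that for every $v$
\begin{align*}
\PP(X=0,V=v)&\le\PP(X=1,V=v),\\
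\PP(X'=0,V'=v)&\le\PP(X'=1,V'=v).
\end{align*}
Then, on a larger probability space, there are bits $Y,Y'$ such that $(Y,V)$ has the distribution of $(X,V)$, $(Y',V')$ has the distribution of $(X',V')$, and
$$H(Y\vee Y',V\cup V')\ge H(V\cup V'\mid X,X')+qh(r)+rh(q).$$
\end{lem}

\begin{proof}
Note that $q,r\le1/2$. Every random choice below is made with fresh independent randomness.

We first define an event $M$, on which we say that $X$ is movable. If $X=0$ then $M$ occurs. If $X=1$ and $V=v$ then $M$ occurs with probability $\PP(X=0,V=v)/\PP(X=1,V=v)$. Given $M$ and the value of $V$, the bit $X$ is fair. Outside $M$ we have $X=1$. Also $\PP(M,X=1)=q$.

Next we define a bit $U$. If $X=0$ then $U=0$, and if $X=1$ then $U=0$ with probability $(1/2-q)/(1-q)$. Thus $U$ is fair. Define $M'$ and $U'$ from $(X',V')$ in the same way. By hypothesis $U$ is independent of $(X',V',M')$, and $U'$ is independent of $(X,V,M)$.

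Now toss a fair coin.
\begin{itemize}
\item On heads, put $Y=X$, and put $Y'=U$ if $M'$ occurs and $Y'=1$ otherwise.
\item On tails, put $Y'=X'$, and put $Y=U'$ if $M$ occurs and $Y=1$ otherwise.
\end{itemize}
In each case a movable bit is replaced by another bit that is fair given the rest of its set and the fact that it is movable. So $(Y,V)$ and $(Y',V')$ have the required distributions.

Let $Z=Y\vee Y'$ and $W=V\cup V'$. We have $Z=0$ in exactly the following three cases:
\begin{itemize}
\item $X=X'=0$;
\item $X=0$, $X'=1$, the event $M'$ occurs and the coin shows heads;
\item $X=1$, $X'=0$, the event $M$ occurs and the coin shows tails.
\end{itemize}
Their probabilities are $qr$, $qr/2$ and $qr/2$. Therefore $H(Z)=h(2qr)$ and
$$H(Z\mid X,X')=q(1-r)h\Big(\frac r{2-2r}\Big)+r(1-q)h\Big(\frac q{2-2q}\Big).$$
If we condition on everything except the coin, then with probability $2qr$ the bit $Z$ is still fair. So $H(Z\mid W,X,X')\ge2qr$. Finally
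\begin{align*}
H(Z,W)&\ge H(Z)+H(W\mid Z,X,X')\\
&=H(Z)-H(Z\mid X,X')+H(Z\mid W,X,X')+H(W\mid X,X'),
\end{align*}
and Lemma \ref{analytic} completes the proof.
\end{proof}

We now apply this step to each element in turn. Let $\mu$ be a distribution on $\{0,1\}^n$ and let $A$ have distribution $\mu$. Put
$$q_x(\mu)=\PP(A_x=0),\qquad w_x(\mu)=H(A_x\mid A_1,\dots,A_{x-1}),$$
so that $\sum_xw_x(\mu)=H(A)$. We call $x$ regular for $\mu$ if, for each $a\in\{0,1\}^{x-1}$, either $\mu(a,1,v)=0$ for all $v$, or $\mu(a,0,v)\le\mu(a,1,v)$ for all $v$. If $\mu$ is uniform on $\F$ we write $q_x(\F)$ and $w_x(\F)$. In that case every element that is regular for $\F$ is regular for $\mu$.

\begin{lem}\label{coupling}
Let $\mu$ and $\nu$ be distributions on $\{0,1\}^n$, and suppose that every element outside $T$ is regular for both. Put $\rho_x=1-\psi/2$ for $x\in T$, and $\rho_x=1$ otherwise. Then there are jointly distributed sets $A$ and $B$, with distributions $\mu$ and $\nu$, such that
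$$H(A\cup B)\ge\sum_{x=1}^n\rho_x\big(w_x(\mu)q_x(\nu)+w_x(\nu)q_x(\mu)\big).$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $q=q_1(\mu)$ and $r=q_1(\nu)$. Let $\mu_i$ be the distribution of the last $n-1$ bits under $\mu$, given that the first bit is $i$ (when this has positive probability). Define $\nu_j$ in the same way. Elements $x\ge2$ outside $T$ remain regular for these distributions.

Choose independent bits $X,X'$ with $\PP(X=0)=q$ and $\PP(X'=0)=r$. Given $X=i$ and $X'=j$, choose $(V,V')$ from the coupling of $\mu_i$ and $\nu_j$ given by induction. Then $(X,V)$ has distribution $\mu$ and is independent of $X'$, and $(X',V')$ has distribution $\nu$ and is independent of $X$. For $x\ge2$ we have $\E w_x(\mu_X)=w_x(\mu)$ and $\E q_x(\mu_X)=q_x(\mu)$, and likewise for $\nu$. As $X$ and $X'$ are independent, it follows that
$$H(V\cup V'\mid X,X')\ge\sum_{x=2}^n\rho_x\big(w_x(\mu)q_x(\nu)+w_x(\nu)q_x(\mu)\big).$$
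It remains to gain a further $\rho_1(qh(r)+rh(q))$.

Taking $A=(X,V)$ and $B=(X',V')$ gives
$$H(A\cup B)\ge h(qr)+H(V\cup V'\mid X,X').$$
If $1\in T$ this is enough by \eqref{golden}. It is also enough if $q=1$ or $r=1$, since then $h(qr)=qh(r)+rh(q)$. In the remaining case regularity gives the hypotheses of Lemma \ref{copy}, and we take $A=(Y,V)$ and $B=(Y',V')$.
\end{proof}

The first two theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{frankl}]
Apply Lemma \ref{coupling} with $\mu$ and $\nu$ both uniform on $\F$. Conditioning reduces entropy, so
$$\sum_{x\in T}w_x(\F)\le H(A\cap T)\le\theta\log|\F|.$$
Since $A\cup B\in\F$ and $q_x(\F)\ge1-\alpha(\F)$, we get
$$\log|\F|\ge H(A\cup B)\ge2(1-\alpha(\F))\sum_x\rho_xw_x(\F)\ge(1-\alpha(\F))(2-\psi\theta)\log|\F|.$$
This is the first inequality. For the second, note that $\theta\le1$ and $\psi<2/5$, so
$$1-\frac1{2-\psi\theta}=\frac12-\frac{\psi\theta}{2(2-\psi\theta)}\ge\frac12-\frac\theta8,$$
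and that $\theta\le|T|/\log|\F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
Lemma \ref{coupling} with $T=\emptyset$ gives
\begin{equation}\label{weighted}
\log|\F\vee\G|\ge\sum_x\big(w_x(\F)q_x(\G)+w_x(\G)q_x(\F)\big).
\end{equation}
The right side is at least $(1-\alpha(\G))\log|\F|+(1-\alpha(\F))\log|\G|$.
\end{proof}

We turn to Theorem \ref{upset}. Let $\U$ be the up-set generated by $\F$. Since $\G$ is an up-set, we have $\F\vee\G=\U\cap\G$. We will bound the intersection of two up-sets in terms of any distributions on them, and then choose a distribution on $\U$ that keeps track of the size and the frequencies of $\F$. Put
$$d(r,s)=h(r)+h(s)-h(r+s-2rs).$$
The first step uses the same comparison of sections as the inductive proof of Kleitman's lemma \cite{kle}.

\begin{lem}\label{xor}
Let $R$ and $B$ be independent random members of up-sets $\U$ and $\G$, with any distributions. Put $r_x=\PP(R_x=0\mid R_1,\dots,R_{x-1})$ and $s_x=\PP(B_x=0\mid B_1,\dots,B_{x-1})$. Then
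$$\log|\U\cap\G|\ge\sum_x\E\,d(r_x,s_x).$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\U_i=\{v\mid(i,v)\in\U\}$, define $\G_j$ in the same way, and put $N_{ij}=|\U_i\cap\G_j|$. These sections are up-sets with $\U_0\subset\U_1$ and $\G_0\subset\G_1$, so
$$N_{01}+N_{10}\le N_{00}+N_{11}=|\U\cap\G|.$$
Let $D=R_1+B_1\pmod2$, so that $H(R_1,B_1\mid D)=d(r_1,s_1)$. We use the inequality $\sum_kp_k\log(N_k/p_k)\le\log\sum_kN_k$, valid for any probabilities $p_k$, once for each value of $D$. This gives
$$d(r_1,s_1)+\E\log N_{R_1B_1}\le\log|\U\cap\G|.$$
Now apply the induction hypothesis, conditional on $(R_1,B_1)$.
\end{proof}

We will need the following estimate for $d$.

\begin{lem}\label{dbound}
If $0\le r,s\le1/2$ and $0\le p\le2r$ then
$$d(r,s)\ge s\big(h(r)-p\big)+(r+p/2)h(s).$$
\end{lem}

\begin{proof}
Since $h(s)\ge2s$, the right side is non-decreasing in $p$. So we may take $p=2r$, and we must show that
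\begin{equation}\label{conv}
h(r+s-2rs)\le(1-s)h(r)+(1-2r)h(s)+2rs.
\end{equation}
This is clear if $rs=0$. For $0<t\le1/2$ we have $h(t)/t-h'(t)=-\log(1-t)/t\ge1$ and $h(t)-2t\le1-2t$. Hence
$$(1-2t)h'(t)\le(1-2t)\frac{h(t)}t-h(t)+2t.$$
If $r\ge s$, the tangent to $h$ at $r$ therefore bounds the left side of \eqref{conv} by
$$h(r)+s(1-2r)h'(r)\le(1-s)h(r)+(1-2r)s\frac{h(r)}r+2rs.$$
If $s\ge r$, the tangent at $s$ bounds it by
$$h(s)+r(1-2s)h'(s)\le(1-s)r\frac{h(s)}s+(1-2r)h(s)+2rs.$$
In both cases \eqref{conv} follows because $h(t)/t$ is decreasing.
\end{proof}

The distribution on $\U$ below is a randomized version of the disjoint intervals in Reimer's proof \cite{rei}.

\begin{proof}[Proof of Theorem \ref{upset}]
For $Z\in\U$ let $Z^\circ$ be the largest member of $\F$ contained in $Z$. This exists because $\F$ is union-closed. Choose $A$ uniformly from $\F$, start with $Z=A$, and consider $x=1,\dots,n$ in turn. Call $x$ \emph{idle} if, when its turn comes, $x\notin(Z\cup\{x\})^\circ$. If $x$ is idle, add it to $Z$ with probability $1/2$, and otherwise leave $Z$ unchanged. Let $R$ be the final set.

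Elements of $A$ are never idle, and adding an idle element does not change $Z^\circ$. So $R^\circ=A$, and the set of idle elements is
$$I(R)=\big\{x\ \big|\ x\notin\big((R\cap[x-1])\cup R^\circ\cup\{x\}\big)^\circ\big\}.$$
This formula defines $I(Z)$ for every $Z\in\U$, and we have $Z\setminus Z^\circ\subset I(Z)$. It follows that
$$\PP(R=Z)=\frac{2^{-|I(Z)|}}{|\F|}\qquad\text{for every }Z\in\U.$$
In particular $H(R)=\log|\F|+\E|I(R)|$. If $Z\subset Z'$ then $I(Z')\subset I(Z)$, so $\PP(R=Z)\le\PP(R=Z')$.

Let $B$ be uniform on $\G$ and independent of $R$, and let $r_x$ and $s_x$ be as in Lemma \ref{xor}. Both distributions are increasing, so $r_x,s_x\le1/2$. Let $p_x$ be the probability that $x$ is idle, given $R_1,\dots,R_{x-1}$. An idle element is left out of $R$ with probability $1/2$, and otherwise it lies in $R\setminus A$. Hence
$$p_x\le2r_x\qquad\text{and}\qquad q_x(\F)=\E(r_x+p_x/2).$$
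Put $v_x=\E(h(r_x)-p_x)$. Then $v_x\ge0$ because $h(r_x)\ge2r_x$, and
$$\sum_xv_x=H(R)-\E|I(R)|=\log|\F|.$$
Lemmas \ref{xor} and \ref{dbound}, together with the independence of $R$ and $B$, give
\begin{equation}\label{reimer}
\log|\F\vee\G|\ge\sum_x\big(v_xq_x(\G)+w_x(\G)q_x(\F)\big).
\end{equation}
The right side is at least $(1-\alpha(\G))\log|\F|+(1-\alpha(\F))\log|\G|$, as required.
\end{proof}

If $\G$ is the power set of $[n]$ then $q_x(\G)=1/2$ and $w_x(\G)=1$. So \eqref{reimer} gives $n\ge\frac12\log|\F|+n-\E|A|$, which is Reimer's theorem.

\section{Related results}

In Theorem \ref{frankl} the set $T$, when it is listed first, splits $\F$ into acyclic pieces. Any other way of splitting $\F$ also works, at the cost of a larger error term.

\begin{prop}
Let $\F$ be a union-closed family on $[n]$ with $|\F|\ge2$. If $\F$ can be partitioned into $m$ acyclic families then
$$\alpha(\F)\ge\frac12-\frac{\log m}{\log|\F|}.$$
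\end{prop}

\begin{proof}
Let $\F_I$ and $\F_J$ be the parts containing two independent uniform members of $\F$. Then $\E q_x(\F_J)=q_x(\F)$ and $\E\log|\F_I|=\log|\F|-H(I)\ge\log|\F|-\log m$. Since $\F_I\vee\F_J\subset\F$, taking expectations in \eqref{weighted} gives
$$\log|\F|\ge2(1-\alpha(\F))(\log|\F|-\log m).$$
The result follows on rearranging.
\end{proof}

Can the error term in Theorem \ref{frankl} be removed when $\theta$ is small? This turns out to be as hard as the whole conjecture.

\begin{prop}
Let $\varepsilon>0$. If Frankl's conjecture holds for all union-closed families $\F$ in which at most $\varepsilon\log|\F|$ elements are not regular, then it holds in general.
\end{prop}

\begin{proof}
Suppose that $\F$ is a counterexample on $[n]$, and put $\F^*=\F\setminus\{\emptyset\}$. Each element lies in at most $(|\F|-1)/2\le|\F^*|/2$ members. Let
$$\F'=\{\emptyset\}\cup\big\{A\cup Y\ \big|\ A\in\F^*,\ Y\subset\{n+1,\dots,n+m\}\big\}.$$
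This family is union-closed and has $2^m|\F^*|+1$ members. Each element lies in at most $2^{m-1}|\F^*|$ of them, so $\F'$ is also a counterexample. The $m$ new elements are regular, and $n\le\varepsilon\log|\F'|$ for large $m$.
\end{proof}

Theorems \ref{acyclic} and \ref{upset} reach the same inequality by different arguments, and the second needs no assumption on $\F$ beyond being union-closed. This suggests the following statement. Its case $\F=\G$ is Frankl's conjecture.

\begin{conj}
If $\F$ and $\G$ are non-empty union-closed families on $[n]$ then
$$|\F\vee\G|\ge|\F|^{1-\alpha(\G)}\,|\G|^{1-\alpha(\F)}.$$
\end{conj}

\end{document}
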